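\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\HH}{\mathcal H}
\newcommand{\nn}{\nabla}

\title{Backward uniqueness for the heat equation in horns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a half-space, a control acting in a bounded region cannot bring a solution of the heat equation to zero, unless the solution vanishes far from that region at all times. We determine how thin a domain with the Dirichlet condition may be for this to remain true. For a horn of regular width $w$, the necessary and sufficient condition is $\int^\infty w=\infty$. For a planar semialgebraic domain, it is that every end has infinite area.
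\end{abstract}

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be an unbounded open set, and let $u$ be the energy solution of
\begin{equation}\label{eq}
\begin{gathered}
u_t-\Delta u+b\cdot\nn u+cu=h\quad\text{in }\Om\times(0,T),\\
u=0\quad\text{on }\partial\Om\times(0,T),\qquad u(0)=u_0\in L^2(\Om).
\end{gathered}
\end{equation}
Here $b(x,t)$ and $c(x,t)$ belong to $L^\infty$, and $h\in L^2(\Om\times(0,T))$. We ask which sets $\Om$ have the following property for all such equations and all $\rho>0$.

\smallskip
\noindent(BU)\quad{\sl If $h=0$ for $|x|>\rho$ and $u(T)=0$, then $u$ vanishes at all times in every unbounded component of $\Om\setminus\overline B_\rho$.}
\smallskip

Since a solution can be multiplied by a cut-off function, (BU) also applies to solutions about which nothing is known in a bounded part of $\overline\Om$. For example, if $\Om$ is connected and satisfies (BU), then no nonzero initial state can be driven to zero by a control on a bounded part of the boundary. This is much stronger than the failure of null controllability, which only says that some state cannot be driven to zero.

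In smooth bounded domains every state can be driven to zero \cite{FI,LR}. Micu and Zuazua \cite{MZ1,MZ2} found that the situation is the opposite on the half-line and in the half-space. They raised the case of general unbounded domains as an open problem; see the account in \cite{M1}. Since then the control sets which allow \emph{all} states to be controlled have been characterized in $\R^n$ \cite{EV,WWZZ} and in strips \cite{Eg}. Miller \cite[Remark 3.2]{M1} showed that a shrinking rod of radius $w(s)$ is not null controllable from a bounded set if $sw(s)\to\infty$.

These results do not decide whether \emph{any} state can be controlled. Dard\'e and Ervedoza \cite{DE} answered that question for several equations on the half-line with explicit kernels. In higher dimensions, the known theorems with lower order terms require a wide domain. Escauriaza, Seregin and \v Sver\'ak \cite{ESS} proved backward uniqueness in a half-space with no boundary condition. Li and \v Sver\'ak \cite{LS} extended this to cones of opening greater than $110^\circ$, and the angle was lowered in \cite{R,WW}. An example of Escauriaza, given in \cite{LS}, shows that such a theorem is false for openings less than $90^\circ$. Thus in narrower domains the boundary condition has to be used.

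We consider horns
\begin{equation}\label{horn}
H=\{(s,y)\in\R\times\R^{n-1}:\ s>s_0,\ y\in f(s)+w(s)D\},
\end{equation}
where $s_0\ge1$ and $D$ is a bounded open convex set containing $0$. The axis $f$ is smooth on $[s_0,\infty)$ and satisfies, for some $\varepsilon>0$,
\begin{equation}\label{axis}
|f^{(j)}(s)|\le C_js^{1-\varepsilon-j},\qquad j\ge1 .
\end{equation}
We call the width $w$ \emph{regular} if it is smooth and positive on $[s_0,\infty)$, the limit
$$\beta=-\lim_{s\to\infty}sw'(s)/w(s)\in(-1,\infty]$$
exists, and, in case $\beta=1$, we have $|(w'/w)^{(j)}|\le C_js^{-1-j}$ for all $j$.

\begin{theorem}\label{main}
A horn of regular width $w$ satisfies (BU) if and only if
$$\int_{s_0}^\infty w(s)\,ds=\infty .$$
If the integral is finite, (BU) fails already for $b=0$, $c=0$.
\end{theorem}

For instance, if $w=s^{-\beta}(\log s)^{-\gamma}$, then (BU) holds exactly when $\beta<1$, or $\beta=1$ and $\gamma\le1$.

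In the plane the integral is an area, and we obtain a classification of all domains defined by polynomial inequalities. The \emph{ends} of such a domain are the components of $\Om\setminus\overline B_\rho$ for large $\rho$.

\begin{theorem}\label{plane}
An unbounded semialgebraic open set $\Om\subset\R^2$ satisfies (BU) if and only if each of its ends has infinite area.
\end{theorem}

The same proof shows that under the Dirichlet condition there is no critical angle for cones.

\begin{theorem}\label{convex}
Every unbounded convex open set and every open cone in $\R^n$ satisfies (BU).
\end{theorem}

The uniqueness statements follow from a single Carleman inequality, Proposition~\ref{carleman}. As in \cite{ESS}, the exponent of the weight is a product of a function of time and a function of space. For the boundary term to have the right sign, the gradient of the weight must point into the horn. In a narrowing horn this makes the weight concave across the sections. We compensate for the concavity with an auxiliary multiplier, a device taken from \cite[Section 4]{LS}.

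The main new point is the profile of the weight along the horn, which solves the nonlinear equation \eqref{ode}. Its slope may be arbitrarily large at the base. If $\int w=\infty$, the slope nevertheless becomes $o(s)$, and from there on the weight can be flattened. The weight is therefore bounded, and no preliminary decay estimate for $u$ is needed.

To see that the condition is sharp, we combine a weight of the type used in \cite{FI} with the iteration of \cite{LR}, in the form given in \cite{M2}. We do not obtain a criterion for completely arbitrary open sets; see Remark~\ref{last}.

\section{Backward uniqueness}

We write $P=\partial_t-\Delta$, and $\|\cdot\|$ is the norm of $L^2(\Om)$. Let $\HH(t_1,t_2)$ be the space of functions
$$z\in H^1(t_1,t_2;L^2(\Om))\cap L^2(t_1,t_2;H^1_0(\Om))\quad\text{with}\quad\Delta z\in L^2(\Om\times(t_1,t_2)).$$
Its elements are continuous in $t$ with values in $H^1_0(\Om)$. Solutions of \eqref{eq} belong to $\HH(t_1,T)$ for every $t_1>0$. Where $h=0$, they satisfy
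\begin{equation}\label{ineq}
|Pu|\le M(|u|+|\nn u|).
\end{equation}

We use the classical unique continuation theorem \cite{SS}, see also \cite[Theorem 4.1]{ESS}. It states that if $G$ is open and connected, $u\in W^{2,1}_{2,\mathrm{loc}}$ satisfies \eqref{ineq} in $G\times(t_1,t_2)$, and $u=0$ in $G'\times(t_1,t_2)$ for a nonempty open $G'\subset G$, then $u=0$ in $G\times(t_1,t_2)$.

The geometry will enter only through a function $\zeta$ which measures distance along the domain. Put $\Om_r=\Om\cap\{\zeta>r\}$. We call $\zeta\in C^\infty(\R^n)$ an \emph{axial function} for $\Om$ if its derivatives of every positive order are bounded and, for some $\eta\in(0,1/3)$ and $r_*\ge2$,
\begin{equation}\label{axial}
|\nn\zeta|=1+O(\zeta^{-2\eta})\quad\text{in }\Om_{r_*}.
\end{equation}
We are free to increase $r_*$, and we always assume that $0.95\le|\nn\zeta|^2\le2$ in $\Om_{r_*}$.

A smooth positive function $W$, defined for large $r$, is \emph{admissible} if $W$ and $k=-W'/W$ satisfy
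\begin{equation}\label{adm}
\int^\infty W=\infty,\qquad \lim_{r\to\infty}rk(r)=1,\qquad |k^{(j)}(r)|\le C_jr^{-1-j}\quad(j\ge1).
\end{equation}
The simplest example is $W=1/r$. Our basic assumption is the following.

\smallskip
\noindent(Z)\quad{\sl $\zeta$ is an axial function, the forward flow of $\nn\zeta$ maps $\Om_{r_*}$ into itself, and for some admissible $W$ we have in $\Om_{r_*}$}
\begin{equation}\label{hess}
\begin{gathered}
|\nn^2\zeta|\le C\zeta^{-1},\qquad \nn^2\zeta\ge-\big(k(\zeta)+C\zeta^{-1-2\eta}\big)I,\\
\nn^2\zeta(\nn\zeta,\nn\zeta)\ge-C\zeta^{-1-2\eta}.
\end{gathered}
\end{equation}

No regularity of $\partial\Om$ is assumed. The next proposition is proved in Section~\ref{secCarleman}.

\begin{proposition}\label{carleman}
Assume (Z) and let $K\ge1$. There are $r_0>r_*$ and $\delta_0\in(0,1]$ with the following property. Let $0<\delta\le\delta_0$, $a\ge1$ and $r_1>r_0+2$. Then there is a bounded nondecreasing function $g\ge1$ on $[r_0,\infty)$ with
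\begin{equation}\label{gsize}
g(r_0+2)\le9a,\qquad g(r_1)\ge a(r_1-r_0),
\end{equation}
such that, for $\phi=\delta^{-1}t^2g(\zeta)$,
\begin{equation}\label{carl}
K\int_0^\delta\!\!\int_\Om e^{2\phi}(z^2+|\nn z|^2)\le\int_0^\delta\!\!\int_\Om e^{2\phi}|Pz|^2+\|\nn z(0)\|^2
\end{equation}
whenever $z\in\HH(0,\delta)$ takes values in $H^1_0(\Om_{r_0})$ and $z(\delta)=0$.
\end{proposition}

\begin{lemma}\label{unique}
Assume (Z). Let $u\in\HH(t_1,T)$ satisfy \eqref{ineq} in $\Om_{r_*}\times(t_1,T)$, and let $u(T)=0$ in $\Om_{r_*}$. Then $u=0$ in $\Om_{r_*}\times(t_1,T)$.
\end{lemma}

\begin{proof}
Take $K=4M^2+1$ in Proposition~\ref{carleman}. We can proceed backward from $T$ in steps of length at most $\delta_0$, so we may assume that the time interval is $(0,\delta)$ with $\delta\le\delta_0$.

Let $z=\chi(\zeta)u$, where $\chi$ is smooth, $\chi=0$ on $(-\infty,r_0+1]$ and $\chi=1$ on $[r_0+2,\infty)$. With $\Sigma=\Om\cap\{r_0+1\le\zeta\le r_0+2\}$ we have
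$$|Pz|^2\le4M^2(z^2+|\nn z|^2)+C(u^2+|\nn u|^2)\mathbf 1_\Sigma .$$
On $\Sigma$ we have $\phi\le9a$. Hence \eqref{carl} gives
$$\int_0^\delta\!\!\int_\Om e^{2\phi}z^2\le Ce^{18a},$$
where $C$ depends on $u$ but not on $a$.

Fix $t_0\in(0,\delta)$, and choose $r_1>r_0+2$ with $\delta^{-1}t_0^2(r_1-r_0)\ge10$. Then $\phi\ge10a$ and $z=u$ in $\Om_{r_1}\times(t_0,\delta)$. Letting $a\to\infty$, we find that $u=0$ there.

Along the flow of $\nn\zeta$ in $\Om_{r_*}$ the function $\zeta$ tends to infinity, so every component of $\Om_{r_*}$ meets $\Om_{r_1}$. By unique continuation, $u=0$ in $\Om_{r_*}\times(t_0,\delta)$. Finally, let $t_0\to0$.
\end{proof}

In the opposite direction we have the following result, proved in Section~\ref{secSharp}.

\begin{proposition}\label{sharp}
Let $\zeta$ be an axial function with $|\nn^2\zeta|\le C\zeta^{-1-2\eta}$ in $\Om_{r_*}$. Suppose that trajectories of $-\nn\zeta$ which start in $\Om_{r_*}$ stay in $\Om$ as long as $\zeta>r_*$. Suppose also that
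\begin{equation}\label{poinc}
\|v\|\le\bar w(r)\|\nn v\|\qquad\text{for }v\in H^1_0(\Om_r),\ r\ge r_*,
\end{equation}
where $\bar w$ is positive, nonincreasing and integrable. Then there is $r_2$ such that, for $b=0$, $c=0$ and any $T$ and $u_0$, some $h$ supported in $\{\zeta\le r_2\}$ gives $u(T)=0$.
\end{proposition}

The last ingredient, proved in Section~\ref{secHorn}, supplies axial functions for horns. It requires no smoothness of $w$.

\begin{lemma}\label{geom}
Let $H$ be an open set of the form \eqref{horn}, where \eqref{axis} holds and $0<w(s)\le Cs^{1-\varepsilon}$.

(i) If $w/W$ is nondecreasing for large $s$ and some admissible $W$, then $H$ has an axial function satisfying (Z).

(ii) If $w$ is integrable, and nonincreasing for large $s$, then $H$ has an axial function satisfying the assumptions of Proposition~\ref{sharp}.

In both cases $\zeta/s\to1$ uniformly in $H$ as $s\to\infty$.
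\end{lemma}

We can now prove the theorems. Suppose that (Z) holds and that $u$ is as in (BU). Increase $r_*$ until $\Om_{r_*}$ does not meet $\overline B_\rho$. By Lemma~\ref{unique} and unique continuation,
\begin{equation}\label{concl}
\text{$u$ vanishes in every component of $\Om\setminus\overline B_\rho$ which meets $\Om_{r_*}$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\beta>-1$, we have $w\le Cs^{1-\varepsilon}$ after decreasing $\varepsilon$. Suppose that $\int w=\infty$, so that $\beta\le1$. If $\beta<1$, then $sw(s)$ is eventually increasing, and we take $W=1/s$. If $\beta=1$, we take $W=w$. Now (BU) follows from Lemma~\ref{geom}(i) and \eqref{concl}, because $H\cap\{\zeta\le r_*\}$ is bounded.

If $\int w<\infty$, then $\beta\ge1$, so $w$ is eventually decreasing. We apply Lemma~\ref{geom}(ii) and Proposition~\ref{sharp} with a positive $u_0$. The resulting solution violates (BU).
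\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
For a cone with vertex $0$, take $\zeta=|x|$, modified near the origin. Then (Z) holds with $W=1/r$, and \eqref{concl} gives (BU).

Let $\Om$ be convex and let $U$ be an unbounded component of $\Om\setminus\overline B_\rho$. Choose $x_j\in U$ with $|x_j|\to\infty$ and $x_j/|x_j|\to e$. Then $\Om+te\subset\Om$ for $t>0$, so (Z) holds for $\zeta=e\cdot x$ and $W=1/r$. Since $x_j\in\Om_{r_*}$ for large $j$, \eqref{concl} applies to $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
We use the standard description of semialgebraic curves \cite{BCR}. Outside a large disc, $\partial\Om$ consists of finitely many disjoint half-branches, each given by a convergent Puiseux series. An end $E$ is therefore either the exterior of the disc or the region between two consecutive half-branches, which may coincide. It has a limiting opening $\alpha\in[0,2\pi]$. After multiplying $u$ by a radial cut-off function, we may treat each end as a separate domain.

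If $\alpha>0$, then $E$ has infinite area. Let $e$ be the direction of the bisector, and let $r$ be large. For $\alpha>\pi$, the set $E\cap\{e\cdot x>r\}$ is a half-plane. For $\alpha\le\pi$, the two branches are eventually graphs over opposite half-lines of $e^\perp$, and this set is the part of the half-plane lying above them. In both cases it is invariant under translation in the direction $e$. So (Z) holds for $\zeta=e\cdot x$, and $u$ vanishes in $E$.

If $\alpha=0$, then after a rotation the far part of $E$ is $\{s>s_0,\ f_-(s)<y<f_+(s)\}$, where $f_\pm=o(s)$ are Puiseux series. This is a horn with $f=(f_++f_-)/2$, $D=(-\frac12,\frac12)$ and regular width $w=f_+-f_-$. Its area is $\int w$. If the area is infinite, Theorem~\ref{main} shows that $u$ vanishes in $E$. If it is finite, we take a solution in the horn which violates (BU), cut it off near the base, and extend it by zero. This violates (BU) in $\Om$.
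\end{proof}

\section{Proof of Proposition \ref{carleman}}\label{secCarleman}

We begin with the commutator computation, arranged so that it needs no regularity of the boundary. The function $F$ below is the multiplier of \cite{LS}.

\begin{lemma}\label{basic}
Let $\phi$ and $F$ be smooth on $\R^n\times[0,\delta]$ and bounded together with their derivatives. Let $G\subset\Om$ be open, and suppose that for each $t$ the flow of $\nn\phi(\cdot,t)$ maps $G$ into $\Om$ for small positive times. Let $z\in\HH(0,\delta)$ take values in $H^1_0(G)$, and put $v=e^\phi z$. Then
\begin{multline}\label{basicineq}
\int_0^\delta\!\!\int_\Om\Big[2(\nn^2\phi+FI)(\nn v,\nn v)+Qv^2\Big]\\
\le\frac12\int_0^\delta\!\!\int_\Om e^{2\phi}|Pz|^2+\frac12\big(\mathcal E(0)-\mathcal E(\delta)\big),
\end{multline}
where $\mathcal E=\int_\Om\big[|\nn v|^2-(\phi_t+|\nn\phi|^2)v^2\big]$ and
\begin{equation}\label{Q}
\begin{split}
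Q={}&2(\nn^2\phi-FI)(\nn\phi,\nn\phi)+2(\nn\phi\cdot\nn\phi_t-F\phi_t)+\tfrac12\phi_{tt}\\
&-\tfrac12\Delta^2\phi-\Delta F-2F^2 .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We first prove a weak form of Rellich's identity. Fix $t$ with $\Delta v(t)\in L^2(\Om)$, and let $\Phi_\sigma$ be the flow of $\nn\phi(\cdot,t)$. Extend $v$ by zero. For small $\sigma>0$, the function $v_\sigma=v\circ\Phi_{-\sigma}$ belongs to $H^1_0(\Phi_\sigma(G))\subset H^1_0(\Om)$. Therefore
$$(-\Delta v,v_\sigma-v)=(\nn v,\nn v_\sigma)-\|\nn v\|^2\le\tfrac12\big(\|\nn v_\sigma\|^2-\|\nn v\|^2\big).$$
Here $(v_\sigma-v)/\sigma\to-\nn\phi\cdot\nn v$ in $L^2$, and
$$\|\nn v_\sigma\|^2=\int|(\nn\Phi_\sigma)^{-T}\nn v|^2\det\nn\Phi_\sigma .$$
Dividing by $\sigma$ and letting $\sigma\to0$, we obtain
\begin{equation}\label{rellich}
(-\Delta v,2\nn\phi\cdot\nn v)\ge\int_\Om\Big[2\nn^2\phi(\nn v,\nn v)-\Delta\phi\,|\nn v|^2\Big].
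\end{equation}

Now put $q=\phi_t+|\nn\phi|^2$ and
$$Sv=-\Delta v-qv,\qquad Av=v_t+2\nn\phi\cdot\nn v+(\Delta\phi+2F)v .$$
Then $Sv+Av=e^\phi Pz+2Fv$, so
\begin{equation}\label{upper}
(Sv,Av)\le\tfrac14\|Sv+Av\|^2\le\tfrac12\|e^\phi Pz\|^2+2\|Fv\|^2 .
\end{equation}
Apart from the term in \eqref{rellich}, the product $(Sv,Av)$ consists of
\begin{align*}
(Sv,v_t)&=\tfrac12\mathcal E'+\tfrac12\int q_tv^2,\\
(-\Delta v,(\Delta\phi+2F)v)&=\int(\Delta\phi+2F)|\nn v|^2-\int(\tfrac12\Delta^2\phi+\Delta F)v^2,\\
(-qv,Av-v_t)&=\int(\nn\phi\cdot\nn q-2Fq)v^2 .
\end{align*}
Moreover,
$$\tfrac12q_t+\nn\phi\cdot\nn q=\tfrac12\phi_{tt}+2\nn\phi\cdot\nn\phi_t+2\nn^2\phi(\nn\phi,\nn\phi).$$
We add these relations, use \eqref{upper}, and integrate in $t$.
\end{proof}

In both applications of the lemma, $\phi$ and $F$ are functions of $\zeta$ and $t$, given for $\zeta$ in a half-line. We extend them smoothly and boundedly to the remaining values of $\zeta$.

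\begin{proof}[Proof of Proposition~\ref{carleman}]
In this proof $C$ may depend on $K$ and on the data in (Z), but not on $a$, $r_1$ or $\delta$. The number $r_0$ is large and depends only on the data in (Z). In particular, we require
\begin{equation}\label{r0}
\tfrac34\le rk(r)\le rk(r)+2r^{-\eta}\le\tfrac{31}{30}\qquad\text{for }r\ge r_0 .
\end{equation}

\emph{The slope of the weight.} Let $p$ solve
\begin{equation}\label{ode}
\frac{p'}{p}=k(r)+2r^{-1-\eta}-\frac1{p+4r},\qquad p(r_0)=a .
\end{equation}
By \eqref{r0}, the solution exists for all $r\ge r_0$ and satisfies
\begin{equation}\label{pgrowth}
\frac1{2r}\le\frac{p'}p\le\frac2r .
\end{equation}
Differentiating \eqref{ode}, we also get $|p^{(j)}|\le Cp$ for $j\le3$. We claim that, for every $a$,
\begin{equation}\label{sub}
p(r)/r\to0\quad\text{as }r\to\infty .
\end{equation}
This is the only place where we use $\int W=\infty$. The positive function
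$$\tilde p=pW\exp\Big(-2\int_{r_0}^r\sigma^{-1-\eta}d\sigma\Big)$$
is comparable to $pW$ and satisfies $\tilde p'=-\tilde p/(p+4r)$. If $p>r$ for all $r\ge r_0$, then $\tilde p'\le-\tilde p/(5p)\le-W/C$, which contradicts $\tilde p>0$. So $p\le r$ at some point. Wherever $p\le r$, \eqref{r0} and \eqref{ode} give
$$r\big(\log(p/r)\big)'\le\tfrac1{30}-\tfrac15=-\tfrac16 .$$
Thus the inequality $p\le r$ persists, and \eqref{sub} follows.

\emph{The weight.} Fix a smooth function $0\le\vartheta\le1$ with $\vartheta=1$ on $(-\infty,1]$ and $\vartheta=0$ on $[2,\infty)$. For a number $R\ge2r_1$ to be chosen, let
$$g(r)=1+\int_{r_0}^rp(\sigma)\vartheta(\sigma/R)\,d\sigma .$$
By \eqref{pgrowth}, $p\ge a$ everywhere and $p\le4a$ on $[r_0,r_0+2]$. Hence \eqref{gsize} holds. Put
$$\Lambda=\frac{t^2}\delta,\quad m(r)=k(r)+r^{-1-\eta},\quad \phi=\Lambda g(\zeta),\quad F=\Lambda g'(\zeta)m(\zeta)+K+1 .$$
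On $[0,\delta]$ we have
\begin{equation}\label{Lambda}
0\le\Lambda\le1,\qquad 2\Lambda/\delta\le\Lambda'\le2,\qquad\Lambda''=2/\delta .
\end{equation}
The field $\nn\phi$ is a nonnegative multiple of $\nn\zeta$. By (Z), Lemma~\ref{basic} applies with $G=\Om_{r_0}$. We shall show that, for large $R$,
\begin{equation}\label{goal}
\nn^2\phi+FI\ge KI,\qquad Q\ge2K(1+|\nn\phi|^2)\qquad\text{in }\Om_{r_0}\times(0,\delta).
\end{equation}

\emph{The region $\zeta\le R$.} Here $g'=p$. By \eqref{hess}, $\nn^2\zeta+mI\ge0$ if $r_0$ is large. Since $p'>0$,
$$\nn^2\phi+FI=\Lambda p'\,\nn\zeta\otimes\nn\zeta+\Lambda p\,(\nn^2\zeta+mI)+(K+1)I\ge KI .$$
For the first term of \eqref{Q}, we write
$$(\nn^2\phi-FI)(\nn\phi,\nn\phi)=\Lambda^3p^3J-(K+1)|\nn\phi|^2,$$
where, by \eqref{axial}, \eqref{hess} and \eqref{ode},
\begin{align*}
J&=\frac{p'}p|\nn\zeta|^4+\nn^2\zeta(\nn\zeta,\nn\zeta)-m|\nn\zeta|^2\\
&\ge\zeta^{-1-\eta}-C\zeta^{-1-2\eta}-\frac1{p+4\zeta}\ge-\frac1p .
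\end{align*}
So the first term of \eqref{Q} is at least $-C\Lambda^2p^2$.

For the second term, \eqref{pgrowth} gives $p(\sigma)\le p(r)(\sigma/r)^{1/2}$ for $\sigma\le r$. Hence $g\le1+\frac23\zeta p$. Together with \eqref{r0} and $p\ge1$, this yields $mg\le0.7p$ if $r_0$ is large. Since $|\nn\zeta|^2\ge0.95$, we get from \eqref{Lambda}
\begin{align*}
2(\nn\phi\cdot\nn\phi_t-F\phi_t)&=2\Lambda\Lambda'p\,\big(p|\nn\zeta|^2-mg\big)-2(K+1)\Lambda'g\\
&\ge\delta^{-1}\Lambda^2p^2-Cg .
\end{align*}

Finally, $\frac12\phi_{tt}=g/\delta$ and $|\Delta^2\phi|+|\Delta F|+F^2\le C(1+\Lambda^2p^2)$. As $g\ge1$, we conclude that
\begin{equation}\label{Q1}
Q\ge(\delta^{-1}-C)(\Lambda^2p^2+g),\qquad 1+|\nn\phi|^2\le2(\Lambda^2p^2+g).
\end{equation}

\emph{The region $\zeta\ge R$.} Let $\nu=p(R)/R$. By \eqref{pgrowth}, $p(R)/4\le p\le4p(R)$ on $[R/2,2R]$. Therefore $g\ge Rp(R)/8$ in this region. The derivatives of $g$ vanish beyond $2R$, and on $[R,2R]$ we have
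$$0\le g'\le4\nu R,\qquad|g''|\le C\nu,\qquad|g'''|+|g''''|\le Cp(R).$$
Using $|\nn^2\zeta|\le C/\zeta$, we obtain
$$|\nn^2\phi|+|F-K-1|\le C\nu,\qquad|\nn\phi|^2\le C\nu g,\qquad|\Delta^2\phi|+|\Delta F|\le Cg .$$
By \eqref{sub}, we can choose $R$, depending on $a$, so large that $C\nu\le1$. Then $\nn^2\phi+FI\ge KI$. In \eqref{Q} we have $\nn\phi\cdot\nn\phi_t\ge0$ and $\frac12\phi_{tt}=g/\delta$, while all other terms are bounded by $Cg$. Thus
\begin{equation}\label{Q2}
Q\ge(\delta^{-1}-C)g,\qquad1+|\nn\phi|^2\le2g .
\end{equation}

Now \eqref{Q1} and \eqref{Q2} give \eqref{goal} for $\delta\le\delta_0$, where $\delta_0$ does not depend on $a$ or $r_1$. At $t=0$ we have $\phi=\phi_t=0$, so $\mathcal E(0)=\|\nn z(0)\|^2$. Also $\mathcal E(\delta)=0$. Since $e^{2\phi}|\nn z|^2\le2|\nn v|^2+2|\nn\phi|^2v^2$, inequality \eqref{carl} follows from \eqref{basicineq} and \eqref{goal}.
\end{proof}

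\section{Proof of Proposition \ref{sharp}}\label{secSharp}

Fix $r_0\ge r_*+1$ large, and put $r_2=r_0+3$ and $\omega=\Om\cap\{\zeta<r_2\}$. In this section $u(t)=e^{t\Delta}u_0$ is a solution of the Dirichlet heat equation. By the usual duality argument, it suffices to prove
\begin{equation}\label{obs}
\|u(T)\|\le C_T\|u\|_{L^2(\omega\times(0,T))}.
\end{equation}

\begin{lemma}\label{step}
There is a constant $C_2$ with the following property. Let $R\ge r_2$ and $L\ge C_2$ satisfy $R^2\le L\le R/\bar w(R)$, and let $\delta=R^2/L$. Then
$$\|u(\delta)\|\le e^{C_2L}\|u\|_{L^2(\omega\times(0,\delta))}+e^{-L/5}\|u_0\| .$$
\end{lemma}

\begin{proof}
The constants below do not depend on $R$ or $L$. Let
$$\Gamma(r)=r+\frac{r^{1-\eta}}{1-\eta},\qquad\psi=e^{-\Gamma(\zeta)/R},\qquad\mu=\frac1R+\eta\zeta^{-1-\eta}.$$
Choose a smooth function $\theta\le0$ with $\theta=0$ on $[\frac14,\frac34]$ and $\theta=-1$ outside $(\frac18,\frac78)$. For $\tau=C_1L$, with $C_1\ge1$ to be chosen, put
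$$\phi=\tau\big(\psi+\theta(t/\delta)\big),\qquad F=\frac{\tau\psi\mu}{4R}.$$
The field $\nn\phi$ is a positive multiple of $-\nn\zeta$, so Lemma~\ref{basic} applies with $G=\Om_{r_0}$. We have
$$\nn^2\phi=\frac{\tau\psi}R\Big[\Big(\frac{\Gamma'^2}R-\Gamma''\Big)\nn\zeta\otimes\nn\zeta-\Gamma'\nn^2\zeta\Big].$$
Here $\Gamma'^2/R-\Gamma''\ge\mu$. If $r_0$ is large, then also $|\Gamma'\nn^2\zeta|\le\mu/8$ and $\Gamma(\zeta)\le2\zeta$ in $\Om_{r_0}$. It follows that
$$\nn^2\phi+FI\ge0,\qquad(\nn^2\phi-FI)(\nn\phi,\nn\phi)\ge\frac{\tau\psi\mu}{8R}|\nn\phi|^2 .$$
For $r_0\le\zeta\le4R$ we have $e^{-8}\le\psi\le1$, so the first term of \eqref{Q} is at least $\tau^3\mu/(CR^3)$. Since $\nn\phi_t=0$, the other terms are bounded by
$$C\Big(\frac{\tau^2\mu}{R\delta}+\frac\tau{\delta^2}+\frac\tau R+\frac{\tau^2\mu^2}{R^2}\Big)\le\frac{CL\tau^2\mu}{R^3},$$
where we used $1/R\le\mu\le1$ and $R^2\le L\le\tau$. Thus $Q\ge1$ there if $C_1$ is large.

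We apply \eqref{basicineq} to $z=\chi_1(\zeta)\chi_2(t/\delta)u$. The cut-off function $\chi_1$ is supported in $[r_0+1,4R]$ and equals $1$ on $[r_0+2,3R]$. The function $\chi_2\in C_0^\infty(0,1)$ equals $1$ on $[\frac18,\frac78]$. We obtain $\iint e^{2\phi}z^2\le\iint e^{2\phi}|Pz|^2$.

Let $\psi_1=e^{-\Gamma(2R)/R}\ge e^{-4}$ and $c_0=e^{-5}$. Then $\phi\ge\tau\psi_1$ where $\zeta\le2R$ and $\delta/4\le t\le3\delta/4$. On the other hand, $\phi\le\tau(\psi_1-c_0)$ where $\zeta\ge3R$ or $\chi_2'\ne0$. On this part of the support of $Pz$ we use the energy inequality. The rest of the support lies in $\{r_0+1\le\zeta\le r_0+2\}$. There we use $\phi\le\tau$ and Caccioppoli's inequality. Since $1/\delta\le L$, the result is
\begin{equation}\label{X}
X\le CL\big(e^{\tau}\|u\|_{L^2(\omega\times(0,\delta))}+e^{-c_0\tau}\|u_0\|\big),
\end{equation}
where $X$ is the $L^2$ norm of $u$ on $(\Om\cap\{\zeta<2R\})\times(\delta/4,3\delta/4)$. We take $C_1\ge1/c_0$.

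To estimate $u$ in the rest of $\Om$, let $\xi=\xi(\zeta)$ be a cut-off function which vanishes for $\zeta\le R+1$ and equals $1$ for $\zeta\ge2R$. By \eqref{poinc} and $\bar w(R)^{-2}\ge L/\delta$,
$$\frac d{dt}\|\xi u\|^2=-2\|\nn(\xi u)\|^2+2\|u\nn\xi\|^2\le-\frac{2L}\delta\|\xi u\|^2+C\int_{\Om\cap\{\zeta<2R\}}u^2 .$$
Integrating from $\delta/4$, we get $\|\xi u(t)\|^2\le e^{-L/2}\|u_0\|^2+CX^2$ for $\delta/2\le t\le3\delta/4$. Hence
$$\|u(\delta)\|^2\le\frac4\delta\int_{\delta/2}^{3\delta/4}\|u(t)\|^2dt\le e^{-L/2}\|u_0\|^2+CLX^2 .$$
Together with \eqref{X}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $L_j=\gamma^jL_0$, where $\gamma=(C_2+\frac65)/(C_2+1)$ and $L_0\ge C_2$. Put
$$R_j=2\inf\{r\ge r_2:\ r/\bar w(r)\ge L_j\},\qquad\delta_j=R_j^2/L_j .$$
The function $r/\bar w(r)$ is increasing, so $L_j\le R_j/\bar w(R_j)$ and
$$\frac{R_j^2}4=r_2^2+\int_{r_2}^\infty2r\,\mathbf 1_{\{r/\bar w(r)<L_j\}}\,dr .$$
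Summing the geometric series under the integral, we find
$$\sum_{j\ge0}\delta_j\le\frac C{L_0}+C\int_{r_2}^\infty\min\Big\{\bar w(r),\frac r{L_0}\Big\}\,dr .$$
By dominated convergence, we can fix $L_0$ so that this sum is at most $\min\{1,T\}$. In particular, $R_j^2\le L_j$.

Let $t_j=\sum_{i\ge j}\delta_i$ and $N_j=e^{-(C_2+1)L_j}\|u(t_j)\|$. Lemma~\ref{step}, applied on $(t_{j+1},t_j)$, gives
$$N_j\le e^{-L_j}\|u\|_{L^2(\omega\times(0,T))}+N_{j+1}.$$
Since $N_j\to0$ and $\|u(T)\|\le\|u(t_0)\|$, summation over $j$ proves \eqref{obs}.
\end{proof}

\section{Proof of Lemma \ref{geom}}\label{secHorn}

\begin{proof}[Proof of Lemma~\ref{geom}]
We may assume that $\varepsilon=3\eta<1$. Let $Y=y-f(s)$, so that $|Y|\le Cs^{1-3\eta}$ in $H$. Put
$$\kappa=k(s)+s^{-1-2\eta}\quad\text{in case (i)},\qquad\kappa=-s^{-1-2\eta}\quad\text{in case (ii)}.$$
For large $s$ and $|Y|\le2s$, define
$$\zeta=s+\int_{s_0}^s|f'|^2+f'(s)\cdot Y-\tfrac12\kappa(s)|Y|^2 .$$
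In this region the derivatives of $\zeta$ of order $j\ge0$ are $O(s^{1-j})$. We multiply $\zeta-s$ by cut-off functions of $s$ and of $Y/s$. This extends $\zeta$ to $\R^n$ with bounded derivatives of every positive order, and does not change it for large $s$ and $|Y|\le s$.

The following computations hold for large $s$ in any region $|Y|\le Cs^{1-3\eta}$. We have $\zeta=s+O(s^{1-3\eta})$ and
$$\partial_s\zeta=1+\ell,\qquad\nn_y\zeta=f'-\kappa Y=O(s^{-3\eta}),$$
where
$$\ell=(f''+\kappa f')\cdot Y-\tfrac12\kappa'|Y|^2=O(s^{-1-3\eta}|Y|).$$
Thus $\zeta$ is an axial function. Moreover $\nn\ell=O(s^{-1-3\eta})$. If $\Pi$ denotes the projection onto the $y$ variables, it follows that
\begin{equation}\label{zetahess}
\nn^2\zeta=-\kappa\Pi+O(s^{-1-3\eta}),\qquad\nn^2\zeta(\nn\zeta,\nn\zeta)=O(s^{-1-3\eta}).
\end{equation}

Along a trajectory of $\nn\zeta$ the coordinate $s$ increases, and
$$\frac{dY}{ds}=\frac{f'-\kappa Y}{1+\ell}-f'=-\kappa Y+O(s^{-1-3\eta}|Y|).$$
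Let $|\cdot|_D$ be the gauge of $D$, so that $H=\{s>s_0,\ |Y|_D<w(s)\}$. The gauge is Lipschitz, positively homogeneous and comparable to the Euclidean norm. Hence, for almost every $s$,
\begin{equation}\label{gauge}
\frac d{ds}|Y|_D=\big(-\kappa+O(s^{-1-3\eta})\big)|Y|_D .
\end{equation}

In case (i), \eqref{gauge} shows that $|Y|_D/W$ is nonincreasing for large $s$. Since $w/W$ is nondecreasing, the forward flow preserves $H\cap\{\zeta>r_*\}$ for large $r_*$. The bounds \eqref{hess} follow from \eqref{zetahess} and $k(s)=k(\zeta)+O(s^{-1-3\eta})$.

In case (ii), \eqref{gauge} shows that $|Y|_D$ is nondecreasing in $s$. Along a trajectory of $-\nn\zeta$, therefore, $|Y|_D$ does not increase and $w$ does not decrease. So the trajectory stays in $H$ as long as $\zeta>r_*$. By \eqref{zetahess}, $|\nn^2\zeta|\le C\zeta^{-1-2\eta}$. Finally, $s>r/2$ in $H\cap\{\zeta>r\}$. The Poincar\'e inequality on the sections thus gives \eqref{poinc} with $\bar w(r)=Cw(r/2)$.
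\end{proof}

\begin{remark}\label{last}
Some restriction on the geometry is needed in Theorem~\ref{plane}. From the half-strip $(0,\infty)\times(0,1)$, remove the slits $[2^{j/2},\infty)\times\{i2^{-j}\}$ for $j\ge1$ and $0<i<2^j$. Outside any disc, every unbounded component of the resulting domain has infinite area. Nevertheless (BU) fails, by Proposition~\ref{sharp} with $\zeta=x_1$ and $\bar w(r)=2r^{-2}$. For horns, Lemma~\ref{geom} covers many irregular widths, but we do not know whether Theorem~\ref{main} holds for every nonincreasing $w$.
\end{remark}

\end{document}
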